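\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bbf{\mathbb{F}}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}
\def\la{\langle}
\def\ra{\rangle}
\def\wC{\widetilde{C}}
\def\ve{\varepsilon}

\begin{document}

\title[Orbits on orthogonal triple flag varieties]{Orbits on orthogonal triple flag varieties of finite type over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the split orthogonal group of degree $N$ over an arbitrary field, possibly imperfect of characteristic $2$. We list the $G$-orbits, without repetition, on every triple flag variety of finite type, and we count them. Matsuki did this for $G/P\times G/P\times G/P$ and $G/P\times G/P\times G/B$ in characteristic $\ne2$, where $G/P$ is the variety of maximal isotropic subspaces. Each orbit is a sum of hyperbolic pieces and one ``core''. We describe all the cores by interval diagrams, graphs and explicit vectors.
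\end{abstract}

\maketitle

\section{Introduction}

A product of flag varieties of a reductive group is of finite type if the diagonal action has finitely many orbits over $\mathbb C$. Magyar, Weyman and Zelevinsky found these products and listed their orbits for ${\rm GL}_n$ (\cite{MWZ1}) and ${\rm Sp}_{2n}$ (\cite{MWZ2}). They left the orthogonal groups aside because the orbits are much more complicated.

In \cite{M1}, Matsuki asked for an explicit description of the orbits on the triple flag varieties arising from Littelmann's table (\cite{L}). He gave one, in characteristic $\ne2$, for two maximal isotropic subspaces together with either a third one or a full flag. Later he determined all orthogonal multiple flag varieties of finite type (\cite{M2}, \cite{M3}). These two papers prove finiteness and contain normal forms in some cases, but do not list the orbits in general. Over algebraically closed fields, Borel orbits on products of two cominuscule varieties are studied in \cite{AP}, and those on Hermitian symmetric varieties in \cite{GM} and, for characteristic $2$, in \cite{C}.

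In this paper we extend the classification of \cite{M1} to all orthogonal triple flag varieties of finite type and to all fields.

Let $\bbf$ be a field and $N=2n$ or $2n+1$. Let $(E,Q)$ be the orthogonal sum of $n$ hyperbolic planes and, for odd $N$, a line $\bbf z$ with $Q(z)=1$. Let $G$ be its isometry group and $(\ ,\ )$ its polar form. The radical of $(\ ,\ )$ is $\bbf z$ if $N$ is odd and ${\rm char}\,\bbf=2$, and is zero otherwise. A subspace is isotropic if $Q$ vanishes on it. A flag of type $(\gamma_1,\ldots,\gamma_r)$ is a chain of isotropic subspaces
$$W_1\supset\cdots\supset W_r\supset W_{r+1}=0,\qquad \dim W_j/W_{j+1}=\gamma_j\ge0.$$
We put $\gamma_0=n-\dim W_1$ and extend the flag to a $\mathbb Z$-filtration by $W_{1-j}=W_j^\perp$ for $j\ge1$.

Let $\mathcal T$ be the set of triples $x=(V,U_\bullet,W_\bullet)$ of flags of types $\mathbf a,\mathbf b$ and $\mathbf c=(\gamma_1,\ldots,\gamma_r)$. We consider six families.

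\medskip
(O1) $N$ is odd and $\mathbf a=\mathbf b=(n)$.

(O2) $N$ is odd, $\mathbf a=(n)$, $\mathbf b=(\beta)$ and $\mathbf c=(\gamma_1,\gamma_2)$.

(E1) $N$ is even, $\mathbf a=(n)$ and $\mathbf b=(n),(n-1),(1,n-1)$ or $(n-1,1)$.

(E2) $N$ is even, $\mathbf a=(n)$ and $\mathbf b=(1,1)$.

(E3) $N$ is even, $\mathbf a=(n)$, $\mathbf b=(\beta)$, and either $\beta\le3$ or
\begin{equation}\label{five}
\min(\gamma_0,1)+\sum_{j\ge1}\min(\gamma_j,2)\le5.
\end{equation}

(P) $\mathbf a=(1)$, and either $\mathbf b=(\beta)$, or $N$ is even and $\mathbf b=(\beta,n-\beta)$.
\medskip

\noindent When we pass to summands, we allow an entry $1$ to drop to $0$.

\begin{remark}
(i) Let $N\ge3$. By \cite{M2} and \cite{M3}, a product of finite type has at most three nontrivial factors, and the triples of finite type are the above ones up to order, apart from $((1,1),(1,1),(1,1))$ for $N=4$ and $((3),(1^3),(1^3))$ for $N=6$. Forgetting one maximal subspace identifies each of these two with two copies of a variety in (P) or (E2).

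(ii) For odd $N$, the groups $G$ and ${\rm SO}_N(\bbf)$ have the same orbits. In (E1)--(E3), every $G$-orbit consists of two ${\rm SO}_N(\bbf)$-orbits.
\end{remark}

\subsection{$G$-orbits on $\mathcal T$}

Let $I$ be a vector space with three finite decreasing $\mathbb Z$-filtrations. Its dimension vector $\be$ consists of the three sequences $(\dim I_j/I_{j+1})_{j\in\mathbb Z}$. Filter $I^*$ by $(I^*)_j={\rm ann}\,I_{1-j}$. Its dimension vector $\be^*$ is obtained by $j\mapsto-j$. With the form $Q(y+\xi)=\xi(y)$, the space $H(I)=I\oplus I^*$ carries a triple of isotropic flags. We call such triples hyperbolic.

A triple is a \emph{core} if it has no nonzero hyperbolic orthogonal summand. The trivial cores are $0$ and $\bbf z$.

Let $\Pi$ be the set of dimension vectors whose nonzero entries, up to the order of the three sequences and the order within each, are one of the following, where $m\ge2$:
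\begin{gather*}
((1),(1),(1)),\quad ((3,3),(2^3),(2,1^4)),\quad ((4,2),(2^3),(1^6)),\\
((m-1,1),(1^m),(1^m)),\quad ((m,m),(m,m-1,1),(1^{2m})),\\
((m+1,m),(m,m,1),(1^{2m+1})).
\end{gather*}
This is the list of \cite{MWZ1}. For $\be\in\Pi$ there is a unique indecomposable $I_\be$ over $\bbf$, namely three filtrations in general position (Lemma \ref{roots}).

\begin{theorem}\label{main}
Let $\bbf$ be any field and let $\mathcal T$ belong to one of the six families, with dimension vector $\bd$. Every $G$-orbit on $\mathcal T$ is represented by exactly one sum
$$x_0\perp\mathop{\perp}_{\be\in\Pi/*}H(I_\be)^{m_\be}\qquad\mbox{with}\qquad \dim x_0+\sum m_\be(\be+\be^*)=\bd.$$
Here $m_\be\ge0$, $\dim x_0$ is the dimension vector, and $x_0$ runs over the trivial core and the cores listed for that family in Theorems \ref{odd}, \ref{even} and \ref{line}.
\end{theorem}

The reduction to cores follows the pattern of \cite{MWZ2} and \cite{QSS}. The main work is to find the cores.

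\subsection{Cores in {\rm (O1)} and {\rm (O2)}}

A \emph{marked space} is a space $C$ with a bilinear form $\la\ ,\ \ra$ and a linear form $\varphi$ such that $\la c,c\ra=\varphi(c)^2$. This structure comes from \cite[Section 2.4]{M1}, where it is studied through the alternating part of the form. We keep the whole form, which avoids division by $2$.

A \emph{diagram} on $\{1,\ldots,r\}$ is a set of intervals $[i_k,j_k]$, with $i_1<i_2<\cdots$, none of which contains another. Each interval $[i,i]$ is declared to be either a point or an arc. All other intervals are arcs.

A diagram defines a marked space with a basis vector $f_k$ for each interval and a further basis vector $e_k$ for each arc. We put $\varphi(f_k)=1$ and $\varphi(e_k)=0$, and
\begin{equation}\label{normal}
\la f_k,f_k\ra=1,\quad \la f_k,f_l\ra=2\ \ (k>l),\quad \la e_k,f_k\ra=-\la f_k,e_k\ra=1.
\end{equation}
All other products vanish. Let $C_h$ be spanned by the $e_k$ with $i_k\le h$ and the $f_k$ with $j_k\le h$.

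\begin{theorem}\label{odd}
{\rm (i)} The cores in {\rm (O1)} correspond bijectively to the diagrams on $\{1,\ldots,r\}$. The core of a diagram is $E=V\oplus\bbf z\oplus U$, where $V$ and $U$ are copies of $C$, with
$$Q(v,\mu z,u)=\mu^2-\la v,u\ra,\qquad W_j=\{(c,\varphi(c)z,c)\mid c\in C_{r+1-j}\}.$$

{\rm (ii)} There are exactly $135$ cores in {\rm (O2)}. They correspond, by the construction of Section 5.3, to the diagrams on $\{1,\ldots,7\}$ whose intervals either lie in $[1,4]$ or are among $[2,5],[1,5],[1,6],[1,7]$.

The vector $(n,\beta,\gamma_1,\gamma_2)$ of the core is a sum over the intervals. Put
$$\ve_1=(1,1,0,1),\quad \ve_2=(2,1,1,1),\quad \ve_3=(3,2,1,1),\quad \ve_4=(1,1,1,0),$$
and write $\ve_{ij}=\ve_i+\ve_j$, and so on. A point $i$ contributes $\ve_i$ and an arc $[i,j]$ contributes $\ve_{ij}$, except for the following arcs:
$$\begin{array}{|c|c|c|c|c|c|}\hline
[2,4]&[1,4]&[2,5]&[1,5]&[1,6]&[1,7]\\ \hline
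\ve_{234}&\ve_{134}&\ve_{24}&\ve_{123}&\ve_{124}&\ve_{14}\\ \hline
\end{array}$$
In both parts, the empty diagram gives the trivial core.
\end{theorem}

\subsection{Cores in {\rm (E1)}, {\rm (E2)} and {\rm (E3)}}

Consider a graph with oriented edges weighted by $\bbf^\times$, in which each vertex has a position $(i,j)\in\mathbb Z^2$. We call $i$ its row and $j$ its column. Let $Y$ be the space with the vertices as a basis. The weights define an alternating form $\omega$ on $Y$, and the rows and columns define two decreasing filtrations.

Put $E=Y\oplus Y^*$ and $V=Y^*$. Let $U_\bullet$ be the hyperbolic flag of the row filtration. Let $W_\bullet$ be the image of the hyperbolic flag of the column filtration under $y+\xi\mapsto y+\xi+\omega(y,\cdot)$. From now on, $\lambda$ runs over representatives of $\bbf^\times/(\bbf^\times)^2$, including $1$.

\begin{theorem}\label{even}
There is no nontrivial core in {\rm (E1)}. The nontrivial cores in {\rm (E2)} and {\rm (E3)} are given without repetition by the following graphs, where $s_1>s_2>|s_3|$. Orientations are fixed, one fixed edge of the triangle has weight $\lambda$, and all other edges have weight $1$.

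{\rm (E2)} A triangle with vertices $(0,s_1),(1,s_2),(2,s_3)$, with or without a leaf $(0,t)$ attached to $(1,s_2)$, where $s_1>t>s_2$.

{\rm (E3)} A triangle with vertices $(1,s_i)$, $i=1,2,3$, with a leaf $(0,t_i)$ attached to each, where $t_1>t_2>t_3\ge s_1$. The third leaf is omitted when $t_3=s_1$.
\end{theorem}

\subsection{Cores in {\rm (P)}}

Here we write the second flag as $U_1\supset U_2$, with $U_1=U_2$ if it is a single subspace. Let $H(i,j)$ be a hyperbolic plane with basis $e,e^*$, where $e$ has filtration degrees $(i,j)$ for $(U_\bullet,W_\bullet)$ and $e^*$ has degrees $(-i,-j)$. To \emph{append} $H(i,j)$ means to add it as an orthogonal summand and to add its vector $e$ to the vector under construction.

\begin{theorem}\label{line}
The nontrivial cores in {\rm (P)} are given without repetition by $E=E'\perp E''$ and $V=\bbf(v'+v'')$, as follows. Take $k\ge1$, $E'=H(2,-k)$ and $v'=e-\lambda e^*$, and optionally append one $H(2,-l)$ with $l>k$. For $\mathbf b=(\beta,n-\beta)$ use {\rm (i)}, and for $\mathbf b=(\beta)$ use one of {\rm (ii)--(iv)}.

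{\rm (i)} $E''=H(1,j)$ with $|j|<k$, and $v''=e+\lambda e^*$. Optionally append one $H(1,-l')$ with $|j|<l'<k$.

{\rm (ii)} $E''=H(0,j)$ for even $N$ and $E''=H(0,j)\perp\bbf z$ for odd $N$, with $0\le j<k$, and $v''=e+\lambda e^*$. The case $j=0$, $\lambda=1$ is omitted if $N$ is odd and ${\rm char}\,\bbf\ne2$.

{\rm (iii)} $\lambda=1$, $E''=\bbf z$ and $v''=z$.

{\rm (iv)} ${\rm char}\,\bbf=2$, $\lambda=1$, $E''=H(0,j)\perp\bbf z$ with $0<j<k$, and $v''=z+e$.
\end{theorem}

\subsection{Number of orbits}

Put $\kappa=|\bbf^\times/(\bbf^\times)^2|$.

\begin{corollary}\label{count}
{\rm (i)} $|G\backslash\mathcal T|$ is the coefficient of $t^\bd$ in
$$\Bigl(\sum_{x_0}t^{\dim x_0}\Bigr)\prod_{\be\in\Pi/*}(1-t^{\be+\be^*})^{-1}.$$

{\rm (ii)} In {\rm (O1)}, cores occur exactly when $\gamma_0=0$ and all $\gamma_j\le2$. Their number is $\binom k{\lfloor k/2\rfloor}$, where $k$ of the $\gamma_j$ equal $1$. In {\rm (O2)}, they occur exactly for the vectors $\sum p_i\ve_i$ with $p_i\in\{0,1,2\}$. Their number is $1+\binom k2$, where $k$ of the $p_i$ equal $1$.

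{\rm (iii)} In {\rm (O1)}, {\rm (O2)} and {\rm (E1)}, $|G\backslash\mathcal T|$ does not depend on the field. In {\rm (P)} with odd $N$, it is the same for all finite fields.
\end{corollary}

\begin{example}
For three maximal subspaces and odd $N$, the generating function in $n$ is
$$\frac{1+t+t^2}{(1-t)^4(1-t^2)}=1+5t+16t^2+39t^3+81t^4+\cdots.$$
These are the numbers of \cite{M1}. When the third flag is full, the letters $\alpha,\beta,+,-$ of \cite{M1} correspond to the one-dimensional $I_\be$, the pairs aa and AA to the two-dimensional ones, and the XY-words to the cores. Further values are as follows.
$$\begin{array}{|c|c|c|}\hline
N&\mathbf a,\ \mathbf b,\ \mathbf c&|G\backslash\mathcal T|\\ \hline
5&(2),(2),(1,1)&28\\
5&(2),(1),(1,1)&25\\
5&(1),(1),(1,1)&26+\kappa\quad(27+\kappa\mbox{ if }{\rm char}\,\bbf=2)\\
7&(3),(2),(1,1)&107\\
8&(4),(1,1),(1,1,1)&1056+9\kappa\\
8&(1),(2,2),(1,1,1)&1000+65\kappa\\ \hline
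\end{array}$$
The last two numbers agree over $\mathbb C$, as triality requires.
\end{example}

\begin{corollary}\label{size}
Let $\bbf=\bbf_q$ with $q$ odd. Write $x$ as the orthogonal sum of a largest summand $E_0$ on which all flags vanish, of summands $H(I_\be)^{m_\be}$, and of a triple $x_1$ without hyperbolic summands. Put
$$\mathcal L={\rm O}(E_0)\times\prod_{\be\ne\be^*}{\rm GL}_{m_\be}\times\prod_{\be=\be^*}{\rm Sp}_{2m_\be}\times\{\pm1\},$$
where $\be\in\Pi/*$ and the last factor is omitted if $x_1=0$. Then
$$|Gx|=|G|\big/\bigl(q^{\delta-\dim\mathcal L}|\mathcal L(\bbf_q)|\bigr),$$
where $\delta$ is the dimension of the space of skew endomorphisms preserving $x$.
\end{corollary}

We do not give a closed formula for $\delta$, nor the sizes of the orbits for even $q$.

\section{Reduction to cores}

\subsection{Preliminaries}

We use the Bruhat decomposition in the following form: any two isotropic flags are spanned by subsets of one hyperbolic basis.

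A \emph{grading} of a system of spaces, subspaces, maps and forms is a $\mathbb Z$-grading of the spaces for which the subspaces are graded and the maps and forms are invariant under the associated action of $\mathbb G_m$. A grading of a triple $x$ gives $x=H(I)\perp x'$, where $I$ is the part of positive degree and $x'$ the part of degree zero. The space of $x'$ is split by Witt cancellation. So $x$ is a core if and only if it has no nontrivial grading.

\begin{lemma}\label{ks}
Every triple is a sum $x_0\perp H(I_1)\perp\cdots\perp H(I_m)$ with $x_0$ a core and the $I_k$ indecomposable. The core is unique up to isomorphism, and the $I_k$ are unique up to order, isomorphism and duality.
\end{lemma}

\begin{proof}
Existence is clear. A decomposition defines a split torus $\mathbb G_m^m$ in the stabilizer, with weight spaces $x_0,I_k,I_k^*$. A larger split torus would preserve these spaces, act by scalars on each $I_k$ and act trivially on $x_0$. So the torus is maximal split.

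In a smooth connected affine group over any field, maximal split tori are conjugate by rational points (\cite[Theorem C.2.3]{CGP}). Apply this to the identity component of the largest smooth subgroup of the stabilizer (\cite[Lemma C.4.1]{CGP}). A conjugating element matches the weight spaces.
\end{proof}

For a dimension vector $\be$ of total dimension $m$, let $\chi(\be)$ be half the difference between the sum of the squares of all its entries and $m^2$. This is the Tits form of the star quiver.

\begin{lemma}\label{roots}
Let $I$ be an indecomposable triple of filtrations over $\bbf$ with dimension vector $\be$. Then $\chi(\be)\le1$. If $\be+\be^*\le\bd$ with $\bd$ in one of the six families, then $\be\in\Pi$. For each $\be\in\Pi$ there is exactly one such $I$, and it lies in the open orbit.
\end{lemma}

\begin{proof}
Over any algebraically closed field, the dimension vectors of indecomposable representations of a quiver are its positive roots. A real root has $\chi=1$ and carries one indecomposable, while an imaginary root has $\chi\le0$ (\cite{K}). The indecomposable of a real root is defined over the prime field (\cite{S}). For the star quiver, the indecomposables with nonzero central space are triples of filtrations.

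The summands of $I\otimes\overline\bbf$ are conjugate, so $\be$ is a multiple of a root. If this root is real, the Noether--Deuring theorem shows that $I$ is its indecomposable. This proves $\chi(\be)\le1$.

Suppose $\be+\be^*\le\bd$. In (P), the first sequence of $\be$ has nonzero entries $(m)$ or $(m,1)$. In the other families, the numbers of nonzero entries are at most $(2,2,*)$ or $(2,3,5)$, or at most $(2,3,*)$ with an entry $1$ in the second sequence. By \cite[Theorems 2.2--2.4]{MWZ1}, these vectors are of finite type for the general linear group, and the vectors of finite type which carry an indecomposable are exactly those in $\Pi$. They satisfy $\chi=1$. The open orbit then has a one-dimensional endomorphism algebra, so it is the indecomposable one.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Lemmas \ref{ks} and \ref{roots} reduce Theorem \ref{main} to Theorems \ref{odd}, \ref{even} and \ref{line}, which we now prove.

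\section{Two flags and an isotropic line}

We prove Theorem \ref{line}. Write $E=\bigoplus E_a$, where the \emph{cell} $a=(i,j)$ records the degrees for $U_\bullet$ and $W_\bullet$. The space $E_a$ is dual to $E_{-a}$ for $a\ne0$, and $E_0$ is split. The rows $i$ are $0,\pm2$ or $\pm1,\pm2$. We order the cells componentwise. A core with $V=0$ is trivial, so let $V=\bbf v\ne0$.

Choose dual basis vectors $e_s,e_{-s}$ in the nonzero cells $a_s,-a_s$, and write $v=v_0+\sum v_se_s$ with $v_0\in E_0$. For $Q(u)=(u,u')=0$, the Eichler transformation
$$y\mapsto y+(y,u')u-(y,u)u'-Q(u')(y,u)u$$
is an isometry. It preserves both flags if $u\in E_a$, $u'\in E_{a'}$ and $a+a'\ge0$. This gives three moves.

\medskip
(1) If $v_t\ne0$, $s\ne\pm t$ and $a_t\le a_s$, we can make $v_s=0$. The only other change is in $v_{-t}$, and there is none if $v_{-s}=0$.

(2) If $v_t\ne0$ and $a_t\le0$, we can make $v_0=0$, changing only $v_{-t}$ besides.

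(3) If $v_0$ is not in the radical, $a_s\ge0$ and $v_{-s}=0$, we can make $v_s=0$ with no other change.

\subsection{Reduction to the normal forms}

Let $x$ be a core. No pair has $v_s=v_{-s}=0$, since its plane would split off. Call a pair \emph{active} if $v_sv_{-s}\ne0$, and call $E_0$ active if $Q(v_0)\ne0$. If nothing were active, there would be a grading with $v$ of degree $1$. As $Q(v)=0$, at least two parts are active.

Choose a presentation with the fewest active parts. By (1) and (2), cells of different active parts are incomparable. Each row is a chain, so there are exactly two active parts. Their cells are $\pm(2,-k)$ and $\pm(i,j)$ with $i\in\{0,1\}$ and $|j|<k$.

Call the nonzero coordinate of an inactive pair \emph{spare}. By (1), its cell is not greater than or equal to the cell of any other nonzero coordinate. So each row has at most one spare, and it lies strictly below the cells of any active pair in that row. By (1), we can then exchange the roles of the spare pair and the active pair. Thus we may assume that rows $-2$ and $-1$ have no spare.

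A spare in row $2$ is at $(2,-l)$ with $l>k$. A spare in row $1$ is at $(1,-l')$ with $l'>|j|$, and the exchange shows $l'<k$. This gives $E'$ and case (i).

Now consider row $0$. Suppose some nonzero coordinate has a cell $(0,-j)$ with $j>0$, and take the lowest one. It removes $v_0$ and the coordinates of all other pairs in the row. So there are no other pairs, this pair is active, and $E_0$ is $0$ or $\bbf z$. This is (ii) with $j>0$.

Otherwise $E_0$ is active, and contains no hyperbolic plane orthogonal to $v_0$. By Witt's theorem, $(E_0,v_0)$ is then as in (iii) or as in (ii) with $j=0$. By (3), a spare at $(0,j)$ with $j>0$ requires $v_0$ to be in the radical, and comparison with $(-2,k)$ gives $j<k$. This is (iv). Rescaling $v$ and the basis gives the stated coefficients.

\subsection{The normal forms are distinct cores}

The dimensions of the cells determine $k,l,j,l'$. In each normal form,
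$$v=u+y+w\qquad\mbox{with}\quad u\in U_2,\quad w\in W_k,\quad y\perp U_2+W_k.$$
The number $(u,w)=-\lambda$ is independent of this decomposition, since $u$ is determined modulo $W_k^\perp$ and $w$ modulo $U_2^\perp$. Hence the square class of $\lambda$ is an invariant, and $v$ has degree $0$ in any grading.

The sum of the $E_a$ over an upper set of cells is a sum of spaces $U_i\cap W_j$. So the minimal cells in the support of $v$, taken modulo the radical, are invariants too. They distinguish (ii) from (iv).

Every occupied pair $\pm a\ne0$ consists of one-dimensional cells and contains such a minimal cell. Choosing the $E_a$ compatible with a given grading, we see that all these cells have degree $0$. The space $E_0$ is anisotropic except in (ii) with $j=0$. There the cell $0$ is minimal, so $v_0$ is well defined in the subquotient $E_0$, and no hyperbolic plane is orthogonal to it. Thus every grading is trivial. \hfill$\square$

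\section{Cores of even degree}

\subsection{Graphs}

Write $E=Y\oplus Y^*$ with $V=Y^*$. The stabilizer of $V$ is ${\rm GL}(Y)\ltimes\Lambda$, where $\Lambda$ is the group of alternating forms on $Y$. Every flag is a $\Lambda$-translate of the hyperbolic flag of the filtration $Y_\bullet$ which it induces on $E/V=Y$. Its stabilizer in $\Lambda$ consists of the $\omega$ with $\omega(Y_j,Y_{1-j})=0$ for all $j$.

Hence an orbit of triples is the same as an isomorphism class of a space $Y$ with two filtrations and a form $\omega$, taken modulo the two stabilizers. In a basis adapted to both filtrations, this leaves the entries of $\omega$ between positions $(i,j)$ and $(i',j')$ with
$$i+i'>0\qquad\mbox{and}\qquad j+j'>0.$$
The nonzero ones are the edges of the graph. We may add to a vertex a multiple of another whose row and column are not smaller.

A bipartite component gives a grading with degrees $\pm1$ on that component. So \emph{in every graph of a core, every component contains an odd cycle}. Conversely, a nontrivial grading of the triple gives a nontrivial grading of $Y$ which preserves the filtrations and the class of $\omega$.

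\subsection{The families {\rm (E1)} and {\rm (E2)}}

In (E1), all vertices except at most one, say $u$, lie in two rows $\pm i$ with $i>0$. Edges not at $u$ lie in row $i$. By the normal form of an alternating form on a filtered space (\cite[Section 3.2]{M1}, after splitting off the radical), we can make these edges disjoint. If both ends of one are joined to $u$, adding a multiple of one end to the other removes one of the two joins. The result is a forest, so a core is zero.

In (E2), an odd cycle is a triangle through vertices $y_2=(1,s_2)$ and $y_3=(2,s_3)$, and the other vertices lie in row $0$. Let $y_1=(0,s_1)$ have the largest column in row $0$. In every adapted basis it is joined to both $y_2$ and $y_3$. Indeed, if it were joined to just one of them, we could use it to remove all other edges from row $0$ to that vertex, leaving no triangle.

It follows that we can add neither $y_3$ to $y_2$ nor $y_2$ to $y_1$. Hence $s_1>s_2>|s_3|$. A further vertex $(0,t)$ has $t>s_2$, since otherwise adding multiples of $y_1$ and $y_2$ would isolate it. Using $y_1$, we make it a leaf at $y_2$. Then $t<s_1$ by the previous paragraph. There is at most one such leaf, since one would isolate another.

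Conversely, in the listed graphs the filtrations determine the three lines $\bbf y_i$. So the product of the weights of the triangle is an invariant modulo squares, and every grading vanishes on the triangle. The fourth vertex, if present, has a neighbour in every adapted basis, so it also has degree $0$. Rescaling the vertices normalizes the weights as stated.

\subsection{The family {\rm (E3)} with $\beta\le3$}

Consider a core with $\mathbf b=(\beta)$, for any $\beta$. Row $-1$ is empty, as its vertices are isolated. Let $A$ be the span of row $1$ and let $Y_\bullet$ be the column filtration. Put
$$A_j=A\cap Y_j,\qquad B_j=\{y\in A_j\mid\omega(y,Y_{1-j})=0\}.$$
These are well-defined decreasing filtrations of $A$. Choose a basis adapted to both. Label a vertex $y$ by its $A$-degree $s(y)$ and the negative $t(y)$ of its $B$-degree. Since $y$ is not isolated, $s(y)+t(y)>0$.

We may add a multiple of $y'$ to $y$ if $s(y)\le s(y')$ and $t(y)\ge t(y')$. In that case we call the two vertices \emph{comparable}. Two joined vertices are \emph{compatible}, by which we mean
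$$s(y)+s(y')>0,\qquad s(y)\le t(y'),\qquad s(y')\le t(y).$$

\begin{lemma}\label{leaves}
For any such basis of $A$, the vertices of row $0$ can be chosen to be leaves at distinct vertices, a leaf at $y$ having column $t(y)$. The number of leaves in column $j$ is $|\{t=j\}|$ minus the rank of $\omega$ on $\{t=j\}\times\{s=j\}$.
\end{lemma}

\begin{proof}
Let $T_j$ be spanned by the vertices with $t=j$. By the definition of $B_\bullet$, the form $\omega$ induces a surjection $Y_j/Y_{j+1}\to T_j^*$. Also $Y_{j+1}$ induces on $A_{1-j}$ every linear form which vanishes on $A_{1-j}\cap B_{-j}$. So by adding an element of $Y_{j+1}$ to a vertex $(0,j)$ we can remove all its edges except those to $T_j$.

No vertex can be made isolated. Hence the vertices $(0,j)$ give a basis of $T_j^*$ modulo the image of $A_j$. We choose this basis among the coordinate forms.
\end{proof}

Thus every component of the graph on row $1$ has an odd cycle. If $\beta\le3$ and the core is nonzero, this graph is a triangle $y_1y_2y_3$. Its vertices are incomparable, since otherwise we could remove an edge. Three pairwise incomparable and compatible vertices can be numbered so that
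\begin{equation}\label{nest}
t_1>t_2>t_3\ge s_1>s_2>|s_3|.
\end{equation}
Lemma \ref{leaves} now gives the graphs of Theorem \ref{even}. Conversely, in these graphs $\bbf y_i=A_{s_i}\cap B_{-t_i}$. As in (E2), they are therefore cores and the square class of $\lambda$ is an invariant.

\subsection{The family {\rm (E3)} under the condition (\ref{five})}

\begin{lemma}\label{six}
No core with $n=6$ and $\beta=4$ satisfies {\rm (\ref{five})}.
\end{lemma}

\begin{proof}
Exactly $\gamma_j$ vertices have a column of absolute value $j$. So we must show that among the six columns no absolute value occurs three times and $0$ does not occur twice. There are two leaves in row $0$. In every adapted basis, the graph on row $1$ is connected and contains a triangle.

\emph{Case A. There are three pairwise incomparable and compatible vertices $y_1,y_2,y_3$.} By (\ref{nest}) and Lemma \ref{leaves}, five different absolute values occur. It remains to exclude the columns $t_1,t_2,s_1,s_2,0,0$, with $s_3=0$ and $t_3=s_1$.

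Let $w$ be the fourth vertex. If $s(w)\ne0$, then $s(w)>t_3$, and the second zero is the column of a leaf, so $t(w)=0$. Then $w$ is compatible with no $y_i$, a contradiction. If $s(w)=0$, then $t(w)=s_2$, because column $j$ contains at least $|\{t=j\}|$ vertices. So $w$ is joined to $y_2$ only. Adding a multiple of $w$ to $y_3$ removes the edge $y_2y_3$ and leaves no triangle.

\emph{Case B. There are no such vertices.} Choose a basis with the fewest edges in row $1$. Take a triangle $yy'u$ in which $y'$ can be added to $y$, and let $w$ be the fourth vertex. The move which removes $yu$ must create an edge. So $y'w$ is an edge, $yw$ is not, and $y,w$ are compatible. This move interchanges the roles of $u$ and $w$.

Suppose $uw$ is an edge. Then two of $y,u,w$ are comparable. Adding $y$ or $w$ to $u$, adding one of $y,w$ to the other, or adding both $u$ and $y'$ to $y$ would reduce the number of edges. So $u$ can be added to $w$. But then we can remove both $wy'$ and $yu$, which leaves no triangle.

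Hence the edges are $yy',yu,y'u,y'w$. Adding $u$ to $y$ or $y'$, or adding $y$ or $w$ to $u$, would destroy all triangles. By the symmetry between $u$ and $w$, the vertices $y,u,w$ are pairwise incomparable. So $u,w$ are not compatible, and no move can join them. Therefore $y'$ cannot be added to $u$ or $w$ either.

It follows that each of $u,w$ is either \emph{high}, with both labels greater than those of $y$ and $y'$, or \emph{low}, with both smaller. Say $s(u)>s(w)$, so that $t(u)>t(w)$.

If both are low, then $t(y),t(y'),t(u)>t(w)\ge s(y')=\max s$, giving three leaves. If both are high, all four vertices have $t\ge s(u)$, and only $u$ has $s\ge s(u)$. This again gives three leaves. So $u$ is high and $w$ is low, and the six columns are given by
$$t(u)>t(y)\ge s(u)>s(y')\ge s(y)>|s(w)|.$$
They have the required property.
\end{proof}

\noindent{\it End of the proof of Theorem \ref{even}.} Let $x$ be an orthogonally indecomposable core satisfying (\ref{five}). Decompose its underlying triple of filtrations into indecomposables $I_k$. The polar form is an isomorphism $\bigoplus I_k\to\bigoplus I_k^*$, so one of its components is an isomorphism. Hence it is nondegenerate, as a morphism of triples, on some $I_k$ or some $I_k\oplus I_l$ with $I_l\cong I_k^*$ (cf.\ \cite{QSS}). Such a summand splits off orthogonally. So the underlying triple is $I$ or $I\oplus I^*$ with $I$ indecomposable.

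In the second case, (\ref{five}) shows that the filtrations of $I$ have at most $2,3,5$ nonzero steps. By Gabriel's theorem for $E_8$, we have $n=\dim I\le6$.

In the first case, let $h$ of $\gamma_1,\ldots,\gamma_r$ equal $1$. If $h=5$, then $n=5$. Otherwise the third sequence of $\bd$ has $2h$ entries $1$ and at most $5-h$ other nonzero entries. So
$$2\ge2\chi(\bd)\ge\frac{N^2}2+\frac{N^2}3+2h+\frac{(N-2h)^2}{5-h}-N^2.$$
For $h=0,\ldots,4$, the right side increases for $N\ge14$ and is at least $14/3$ at $N=14$. Again $n\le6$.

If $\beta\ge n-1$, we are in (E1). With Lemma \ref{six}, this leaves only $\beta\le3$. Finally, each of the listed cores has at least four $\gamma_j=1$ with $j\ge1$, and none larger. So a sum of two of them violates (\ref{five}). \hfill$\square$

\section{Cores of odd degree}

\subsection{Flags in marked spaces}

In a marked space we have $\la c,c'\ra+\la c',c\ra=2\varphi(c)\varphi(c')$. So the left and right kernels coincide and lie in $\ker\varphi$. We denote them by $R$. For a subspace $X$ of a marked space, write $X^\perp=\{c\mid\la X,c\ra=0\}$ and ${}^\perp X=\{c\mid\la c,X\ra=0\}$.

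\begin{lemma}\label{diagram}
The nondegenerate marked spaces with a flag $0=C_0\subset\cdots\subset C_r=C$ and with no nontrivial grading are those of the diagrams. Different diagrams give nonisomorphic spaces.
\end{lemma}

\begin{proof}
Let $i$ be least with $C_i\ne0$. If $C_i\cap\ker\varphi$ contains $e\ne0$, let $j$ be least with $\la e,C_j\ra\ne0$, choose $f\in C_j$ with $\la e,f\ra=1$, and put $X=\bbf e+\bbf f$. Otherwise put $X=C_i=\bbf f$. In both cases $C=X\oplus X^\perp$, compatibly with the flag. Continue with $X^\perp$.

An arc with $\varphi(f)=0$ would give a grading. After rescaling we therefore obtain (\ref{normal}), with weakly increasing left endpoints $i_k$ and at most one point at each place.

Suppose the arc $[i,j]$ with index $k$ contains the interval with index $l\ne k$. Then $e_k$ and $f=f_k-f_l\in C_j$ lie in $\ker\varphi$, and
$$\la e_k,f\ra=1,\qquad e_k\in C_{j-1}^\perp,\qquad f\in C_{i-1}^\perp.$$
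So their plane splits off and gives a grading. Hence we have a diagram.

In the space of a diagram, $\varphi$ is nonzero on $C_j\cap C_{i-1}^\perp$ if and only if some interval lies in $[i,j]$. For ``if'', take its vector $f_k$. For ``only if'', take $c\in C_j\cap C_{i-1}^\perp$ with $\varphi(c)\ne0$, and let $k$ be least such that $f_k$ occurs in $c$. Then $j_k\le j$. Also $\la e_k,c\ra\ne0$ for an arc and $\la f_k,c\ra\ne0$ for a point, so $i_k\ge i$.

This determines the intervals. The points are determined too, since the rank of the form on $C_h$ has the parity of the number of points $\le h$.

Neither invariant changes when a graded space is replaced by its part of degree zero. A nontrivial grading would thus lead to a smaller space with the same diagram, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{odd} (i)}

In both (O1) and (O2), a core has $V\cap U=0$. Indeed, a nonzero $e\in V\cap U$ belongs to a hyperbolic basis adapted to $W_\bullet$, and its plane splits off.

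In (O1) we thus have $E=V\oplus\bbf z\oplus U$. Write $w\in W_1$ as $w_V+\varphi(w)z+w_U$ and put $\la w,w'\ra=-(w_V,w'_U)$. This makes $W_1$ a marked space. Choose $W_1=C\oplus R$ compatibly with the flag.

The projections $C_V$ and $C_U$ are dual to each other, and $C_V\oplus\bbf z\oplus C_U$ is an orthogonal summand of the triple. Its complement contains $R$ and belongs to (E1), so it is zero in a core. Hence the triple is the one in the theorem. Its isomorphisms and gradings are those of $C$; the sign of $z$ is absorbed by $-1\in{\rm GL}(C)$. Now apply Lemma \ref{diagram}. \hfill$\square$

\subsection{Proof of Theorem \ref{odd} (ii)}

We simplify a core in three steps. At each step the new system determines the old one, and every grading of the new system lifts to the old one.

\medskip
\emph{Step 1. Removing $E$ and $V$.} On $V^\perp$ we have $Q=\varphi^2$ for a linear form $\varphi$ with kernel $V$. Put $S=U+W_1$ and $Z=S\cap V^\perp$, and consider the system $(S,Q,U,W_\bullet,Z,\varphi)$. Note that $Q$ vanishes on $S\cap S^\perp$, since $Q(u+w)=(u,u+w)$. In particular, $S$ does not contain a nonzero radical vector of $E$.

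The image of the map $V^\perp\to S^*\oplus\bbf$, $v\mapsto((v,\cdot),\varphi(v))$, is
$$\{(\xi,\mu)\mid\xi|_Z=2\mu\varphi\}.$$
So an isomorphism between the systems of two triples with the same $n$ extends from $Z$ to $V^\perp$ compatibly with these maps. In characteristic $2$ we also require it to preserve the radical vector $z$. We obtain an isometry on $S+V^\perp$. It extends to $E$ by Witt's theorem (\cite[Theorem 8.3]{EKM}, applied to a complement of the radical). Hence the system determines the triple up to hyperbolic planes on which $U$ and $W_\bullet$ vanish.

Conversely, any such system with $Q|_Z=\varphi^2$ is realized in $S\oplus S^*\oplus\bbf z$, with the form $Q(s)+\xi(s)+\mu^2$ and
$$V=\{c-\varphi(c)z+\xi\mid c\in Z,\ \xi|_Z=-2\varphi(c)\varphi\}.$$
This construction respects gradings. By Lemma \ref{ks}, a core is therefore determined by its system, and that system has no nontrivial grading.

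\medskip
\emph{Step 2. Removing $U$ and $W_\bullet$.} The space
$$\wC=\{(u,w)\in U\oplus W_1\mid u+w\in Z\},\qquad\la(u,w),(u',w')\ra=(w,u'),$$
is marked by $\varphi(u+w)$. It embeds in $W_1$, as $U\cap V=0$. Define subspaces of $\wC$ by
$$A=\{w\in W_2\},\quad L=\{w\perp U\cap W_2^\perp\},\quad R_0=\{w\perp U\},\quad K=\{u\perp W_2\}.$$
With $R$ the kernel of the form on $\wC$, they satisfy
\begin{equation}\label{rel}
A\subset L,\qquad R_0\subset R\cap L,\qquad\la L,K\ra=0.
\end{equation}
We also keep the three subspaces $\{u\perp W_1\}$, $\{u=0\}$ and $\{u+w=0\}$ of $R\cap K$.

We use the following observation. Let a space have an increasing flag $X_\bullet$, a subspace $X$ and a linear map $\pi$ to another space. Then
$$X_k=(X\cap X_k+X_{k-1})\oplus N_k\oplus N_k^0,$$
where $\pi N_k^0=0$, and $\pi$ maps $N_k$ isomorphically onto any prescribed complement of $\pi(X\cap X_k+X_{k-1})$ in $\pi X_k$. If all $N_k^0$ vanish, the whole is thus recovered from $\pi|_X$, the $X\cap X_k$ and the $\pi X_k$. Gradings lift, as the complements can be chosen graded.

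Apply this first to $W_2\subset W_1$, the subspace $\wC$ and the map $W_1\to U^*$. Apply it next to $U\cap W_1^\perp\subset U\cap W_2^\perp\subset U$, the image of $\wC$ and the map $U\to\wC^*$. Here the images of the flag are $0\subset{\rm ann}\,L\subset{\rm ann}\,R_0$. In both cases $N_k^0=0$, since it could be given degree $1$. So $\wC$ with its subspaces determines the core and has no nontrivial grading. Read backwards, the construction realizes any system (\ref{rel}), with the three extra subspaces zero.

\medskip
\emph{Step 3. Removing $R$.} Consider the subspaces $R$, $K$ and the chain $A\subset A+R_0\subset L$. By Gabriel's theorem for type $D$, this system is a direct sum of lines and planes. In each plane, $R$, $K$ and the first nonzero member of the chain are three distinct lines.

Let $R'$ be the sum of the line summands contained in $R$. It contains $R\cap K$ and $R\cap A$. If a plane lies in $L$, its third line lies in $A$, because $A+R_0=A+R\cap(A+R_0)$.

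If a plane lies in $A+R_0$, its $R$-line is spanned by a vector $a+k=r_0+a'$, with $a\in A$ and $k\in K$ in the plane, $r_0\in R_0$ and $a'\in R\cap A$. Replace $a$ by $a-a'$. After these changes, $R_0$ also splits along $R'$ and the sum of the other summands. Giving $R'$ degree $1$ defines a grading, so $R'=0$. Thus the three extra subspaces vanish, and
\begin{equation}\label{rad}
R\cap K=R\cap A=0,\qquad R\cap L\subset A+K,\qquad R\subset L+K.
\end{equation}

Put $C=\wC/R$. Let $C_1,C_2$ be the images of $A,L$. Let $P_3\supset\cdots\supset P_7$ be the images of
$$K,\quad K\cap L,\quad K\cap(A+R_0),\quad K\cap A,\quad 0.$$
Put $C_i={}^\perp P_i$ for $i\ge3$. This is a flag of length $7$ in a nondegenerate marked space, with
\begin{equation}\label{inc}
C_4^\perp\subset C_2,\qquad C_5^\perp\subset C_1.
\end{equation}

Choose complements $N'$ of $C_1+P_4$ in $C_2$ and $N''$ of $C_2+P_3$ in $C$, and lift them to $L$ and $\wC$. By (\ref{rad}),
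\begin{equation}\label{model}
\wC=(C_1\oplus P_3)/\Delta P_6\ \oplus\ N'\ \oplus\ N'',
\end{equation}
where $\Delta$ is the antidiagonal embedding. The forms are pulled back from $C$, and
$$A=C_1\oplus0,\qquad K=0\oplus P_3,\qquad L=(C_1\oplus P_4)+N',\qquad R_0=\Delta P_5,$$
all modulo $\Delta P_6$. So $C_\bullet$ determines the core and has no nontrivial grading.

Conversely, take a flag satisfying (\ref{inc}) with no nontrivial grading. Then (\ref{model}) defines a system (\ref{rel}) which gives back this flag. Steps 2 and 1 realize it by a triple. The passage from a triple to $C_\bullet$ respects gradings, so the core of this triple has the same $C_\bullet$.

In a diagram, (\ref{inc}) excludes points at places $\ge5$. Then, for $h\ge4$, the space $C_h^\perp$ is spanned by the $e_k$ with $j_k>h$. So (\ref{inc}) says that $j_k\ge5$ implies $i_k\le2$, and $j_k\ge6$ implies $i_k=1$. With Lemma \ref{diagram}, this proves the bijection.

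\medskip
\emph{Dimensions.} In a core we have $V\cap S^\perp=0$. Indeed, a vector of $V\cap S^\perp$ outside $S$ lies in a hyperbolic plane orthogonal to $S$, which splits off. One inside $S$ comes from $\{u\perp W_1\}=0$. Hence $n=\dim S/Z$. Counting the complements in Step 2 gives
\begin{align*}
\beta&=\dim\wC+\dim({}^\perp K/L)+\dim((R\cap L)/R_0),&\gamma_1&=\dim(\wC/A),\\
\gamma_2&=\dim(\wC/K)+\dim((R\cap L)/R_0),&n&=\beta+\gamma_2-\dim A.
\end{align*}
For $i\le j$, the space $C_i\cap C_j^\perp$ is spanned by the $e_k$ with $i_k\le i$ and $j_k>j$. So by (\ref{model}) these numbers are additive over the intervals. Evaluating them on a single interval gives the stated contributions. The number $135$ is computed in the next section. \hfill$\square$

\section{Proofs of Corollaries \ref{count} and \ref{size}}

\noindent{\it Proof of Corollary \ref{count}.} Part (i) restates Theorem \ref{main}.

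(ii) Read a diagram from left to right and record the number of open arcs. This path determines the diagram once the $\gamma_j$ are given, since arcs close in the order in which they open. A place of dimension $2$ is an arc $[i,i]$ at height zero, and the end of one arc and the start of another at positive height. A place of dimension $1$ is a step up, a step down, or a level step at height zero. By reflection in the line of height $-1/2$, such paths with $k$ steps correspond to sequences of $k$ signs with sum $0$ or $-1$. There are $\binom k{\lfloor k/2\rfloor}$ of them.

For (O2), put $x_i=t^{\ve_i}$ and $\sigma_i=1+x_i+x_i^2$. There are $21$ admissible sets of intervals of positive length. Each place $i\le4$ which they do not cover contributes a factor $\sigma_i$. Summing with the weights of Theorem \ref{odd} gives
$$\sigma_1\sigma_2\sigma_3\sigma_4+\sum_{i<j}x_ix_j\prod_{h\ne i,j}\sigma_h.$$
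The $\ve_i$ are linearly independent, so the formula follows. The total is $81+54=135$.

(iii) The first assertion is clear. For the second, fix $E'$ and $j$ in Theorem \ref{line}. Over any finite field, (ii) and (iv) together give one core if $j=0$ and two if $j>0$. \hfill$\square$

\medskip
\noindent{\it Proof of Corollary \ref{size}.} In characteristic $\ne2$, an orthogonally indecomposable triple is either hyperbolic or indecomposable as a triple of filtrations (\cite{QSS}). By our lists, a nonzero $x_1$ remains an orthogonally indecomposable core over $\overline\bbf$. So it is absolutely indecomposable.

The lists also show that no core with a nonzero flag has dimension vector $\be$ with $2\be\le\bd$. Hence the self-dual $I_\be$ which occur are symplectic, and none is isomorphic to $x_1$.

Therefore $\mathcal L$ is the unitary group of the algebra ${\rm End}(x)$ modulo its radical. As $2$ is invertible, the stabilizer of $x$ maps onto $\mathcal L(\bbf_q)$. The Cayley transform identifies the kernel with the skew part of the radical, whose dimension is $\delta-\dim\mathcal L$. \hfill$\square$

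\end{document}
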